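\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbf A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\subjclass[2020]{35J62, 35J92, 35J93, 31B25}
\keywords{Boundary Harnack principle, Orlicz growth, minimal surface equation, Lipschitz domains}

\title[Boundary Harnack principles]{Boundary Harnack principles for quasilinear elliptic equations without homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

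\begin{abstract}
We determine the equations $\dv(g(|\nabla u|)\nabla u/|\nabla u|)=0$, with $g$ smooth and satisfying Lieberman's condition, for which the scale invariant boundary Harnack principle holds in Lipschitz domains. They are exactly those for which $tg'(t)/g(t)$ is a periodic function of $\log t$. This extends the inequality obtained by J. Lewis and K. Nystr\"om for the $p$-Laplacian, and for every other $g$ the principle fails already in a $C^1$ domain. We also construct two positive solutions of the minimal surface equation, with arbitrarily small gradient, that vanish on the same $C^1$ curve and have unbounded quotient.
\end{abstract}

\maketitle

\section{Introduction}

In this work we compare, near the boundary, the positive solutions of a class of quasilinear equations that need not be homogeneous. We deal with the problem
\begin{equation}\label{prob}
\left\{
\begin{aligned}
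\dv\Big(g(|\nabla u|)\frac{\nabla u}{|\nabla u|}\Big)&=0&&\mbox{in }\Omega\cap B_r(x_0),\\
u&>0&&\mbox{in }\Omega\cap B_r(x_0),\\
u&=0&&\mbox{on }\partial\Omega\cap B_r(x_0).
\end{aligned}\right.
\end{equation}
Here $\Omega=\Omega_\varphi:=\{(x',x_N)\in\R^N:x_N>\varphi(x')\}$, $N\geq2$, is the epigraph of a Lipschitz function, $x_0\in\partial\Omega$, and $g\in C^\infty(0,\infty)$ is a positive function that satisfies the condition of G. Lieberman \cite{L91},
\begin{equation}\label{lieb}
0<a_0\leq a(t):=\frac{tg'(t)}{g(t)}\leq a_1<\infty,\qquad t>0.
\end{equation}
The choice $g(t)=t^{p-1}$ gives the $p$-Laplacian, and $g(t)=t^{p-1}+t^{q-1}$ the $(p,q)$-Laplacian. Since $g$ can be modified at infinity, the class also covers the Lipschitz solutions of the minimal surface equation and the uniformly subsonic potential flows (see \cite{Bers}). For free boundary problems associated with these operators we refer to \cite{MW}.

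We say that the \emph{boundary Harnack principle} holds in $\Omega$ if there exist $C,K\geq1$ such that, for all $x_0\in\partial\Omega$, $0<r\leq1$ and all solutions $u,v$ of \eqref{prob},
\begin{equation}\label{BHP}
\frac{u(x)}{v(x)}\leq C\,\frac{u(y)}{v(y)},\qquad x,y\in\Omega\cap B_{r/K}(x_0).
\end{equation}
For the Laplacian in Lipschitz domains this is due to A. Ancona \cite{An}, B. Dahlberg \cite{Da} and J.-M. Wu \cite{Wu}; see \cite{CFMS,JK} for more general linear operators and domains. J. Lewis and K. Nystr\"om proved \eqref{BHP} for the $p$-Laplacian in Lipschitz domains in \cite{LN07}, and the H\"older continuity of $u/v$ up to the boundary in \cite{LN10}. Recently T. Hara \cite{Ha} obtained the principle for $p$-harmonic functions in uniform domains.

Much less is known when the equation is not homogeneous. If the boundary is smooth, barriers show that the solutions are comparable with the distance to it. We refer to \cite{BrM} for \eqref{prob} in a half space, and to \cite{AL,AJ} for related non homogeneous equations in $C^{1,1}$ domains. As far as we know, it was not known for which $g$ the principle holds in Lipschitz domains, or even in $C^1$ domains, where Hopf's lemma is not available.

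Our motivation is that the answer cannot be read from the growth of $g$. If $a$ has different limits at $0$ and at $\infty$, one expects very large and very small solutions to decay at different rates in a corner, so that $C$ in \eqref{BHP} cannot be uniform. This says nothing about two fixed solutions. Nor does it apply when $g$ is comparable with a power, in which case each solution satisfies the same Harnack, H\"older and Carleson estimates as a $p$-harmonic function. It turns out that what decides the question is an exact symmetry of the equation.

\medskip

We now state the main results.

\begin{theorem}\label{main}
Let $N\geq2$ and let $g$ satisfy \eqref{lieb}. The following are equivalent.
\begin{enumerate}
\item[(i)] The boundary Harnack principle holds in every Lipschitz epigraph, with constants that depend only on $N$, $g$ and $\|\nabla\varphi\|_\infty$.
\item[(ii)] It holds in every Lipschitz epigraph of class $C^1$, with constants that may depend on the domain.
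\item[(iii)] There exists $\Lambda>1$ such that $a(\Lambda t)=a(t)$ for all $t>0$.
\end{enumerate}
\end{theorem}

For instance, the principle holds for $g(t)=t\,(2+\sin\log t)$. It fails for every $g\not\equiv t$ that coincides with $t$ outside the interval $(1,2)$, although this equation is smooth and uniformly elliptic.

The second result concerns the quotient of two fixed solutions. We introduce a new variable $\theta\in\R$ and a function $B$ by
\begin{equation}\label{defB}
\theta(t):=\int_1^t\sqrt{a(s)}\,\frac{ds}{s},\qquad
B(\theta(t)):=\frac1{\sqrt{a(t)}}\Big(1+a(t)+\frac{ta'(t)}{2a(t)}\Big),
\end{equation}
and we consider the condition
\begin{equation}\label{expand}
\mbox{for every $L\geq1$ there is $\theta\in\R$ such that }B(\theta+L)<B(\theta).
\end{equation}

\begin{theorem}\label{main2}
Let $N\geq2$, let $g$ satisfy \eqref{lieb}, and suppose that $g$ is not a multiple of a power. Then there exist a $C^1$ epigraph $\Omega$, with $0\in\partial\Omega$, and two solutions $u,v$ of \eqref{prob} in $\Omega\cap B_1$ such that $u/v$ has no limit at the origin.

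If \eqref{expand} holds, there exist such $\Omega,u,v$ with $u/v$ unbounded near the origin. This is the case if $a$ has the same limit at $0$ and at $\infty$, and also if $g(t)=t^{p-1}+t^{q-1}$ with $1<p<q$ and $1/p+1/q>1$.
\end{theorem}

Thus the continuity theorem of \cite{LN10} characterizes the $p$-Laplacian within the class. For minimal graphs we obtain the following.

\begin{theorem}\label{main3}
Let $N\geq2$ and $\eta>0$. There exist a $C^1$ epigraph $\Omega$, with $0\in\partial\Omega$, and two positive solutions $u,v$ of the minimal surface equation in $\Omega\cap B_1$, vanishing on $\partial\Omega\cap B_1$, such that $|\nabla u|,|\nabla v|\leq\eta$ and $u/v$ is unbounded near the origin.
\end{theorem}

When both (iii) and \eqref{expand} fail, we do not decide whether an individual quotient can be unbounded.

The paper has the following structure. Section 2 fixes the notion of solution and collects the known estimates that we need. In Section 3 we prove that (iii) implies (i). Section 4 contains the counterexamples, which complete the proof of Theorem \ref{main} and give Theorems \ref{main2} and \ref{main3}.

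The letters $C$ and $c$ stand for positive constants whose value is not fixed.

\section{Functional setting and known results}

We write $\A(\xi):=g(|\xi|)\xi/|\xi|$, $\A(0):=0$, and $G(t):=\int_0^tg$.

\begin{definition}
A continuous function $u\in W^{1,1}_{\rm loc}(D)$ is a \emph{solution} in the open set $D$ if $G(|\nabla u|)\in L^1_{\rm loc}(D)$ and $\dv\A(\nabla u)=0$ in the sense of distributions. Boundary values are always taken continuously.
\end{definition}

If $u$ is a solution, so are $-u$, $u+c$, $u(rx)/r$ and the compositions of $u$ with rigid motions. A solution that vanishes on a flat piece of boundary extends across it, as a solution, by odd reflection. We will use the next facts, for which we refer to \cite{L88,L91} and, for (c), to \cite{CM}.

\begin{prop}\label{known}
Assume \eqref{lieb}.
\begin{enumerate}
\item[(a)] In a bounded Lipschitz domain the Dirichlet problem with continuous data has a unique solution, and ordered data give ordered solutions.
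\item[(b)] Nonnegative solutions satisfy the scale invariant Harnack inequality, and a solution in $B_r(x)$ satisfies $|\nabla u(x)|\leq Cr^{-1}\osc_{B_r(x)}u$. Uniformly bounded solutions are locally bounded in $C^{1,\alpha}$, for some $\alpha>0$, also up to a smooth piece of boundary on which they vanish. Solutions are smooth where their gradient is not zero.
\item[(c)] If $u$ is a solution, then $\A(\nabla u)\in W^{1,2}_{\rm loc}$.
\end{enumerate}
\end{prop}

The difference $z=u-v$ of two solutions satisfies the linear equation
\begin{equation}\label{lin}
\dv(M\nabla z)=0,\qquad M:=\int_0^1D\A\big(s\nabla u+(1-s)\nabla v\big)\,ds.
\end{equation}
Where $t:=|\nabla u|+|\nabla v|>0$, the matrix $M$ is symmetric and its eigenvalues are comparable with $g(t)/t$.

Suppose now that (iii) holds. Then $g(\Lambda t)/g(t)$ is a constant larger than one, which we write as $\Lambda^{p-1}$. Therefore $g(t)$ is comparable with $t^{p-1}$, and
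\begin{equation}\label{discrete}
\mbox{$\Lambda^ku$ is a solution whenever $u$ is a solution and $k\in\Z$.}
\end{equation}
For a Lipschitz function $\varphi$ we set $d(x):=x_N-\varphi(x')$ and
$$Q_r(y'):=\{x:|x'-y'|<r,\ 0<d(x)<r\},\qquad P_r(y'):=(y',\varphi(y')+r).$$
We omit $y'$ when it is the origin.

\begin{prop}\label{carleson}
Assume {\rm(iii)}. There exist $C,\beta,\gamma>0$, depending on $N$, $g$ and $\|\nabla\varphi\|_\infty$, such that every positive solution in $Q_{4r}(y')$ that vanishes on $\{d=0\}$ satisfies
\begin{equation}\label{power}
C^{-1}\Big(\frac dr\Big)^\gamma\leq\frac{u}{u(P_r(y'))}\leq C\Big(\frac dr\Big)^\beta\qquad\mbox{in }Q_{2r}(y').
\end{equation}
\end{prop}

Indeed, $u$ solves $\dv(\lambda(x)|\nabla u|^{p-2}\nabla u)=0$ with a measurable $\lambda$ bounded between two positive constants. The lower bound follows from a Harnack chain. The upper bound follows from the boundary H\"older estimate \cite[Chapter 6]{HKM} and the Carleson estimate, whose proof in \cite{CFMS} uses only the Harnack and H\"older estimates.

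\section{Boundary Harnack principle in the periodic case}

Throughout this section we assume (iii), and the constants depend only on $N$, $g$ and $\|\nabla\varphi\|_\infty$. We bound the quotient of a solution by a reference solution $V$ through a Hardy inequality adapted to $V$ and an iteration on the levels of the quotient, a scheme used for linear mixed problems in \cite{Dav,BM}. Here only the levels $\Lambda^k$ are available, by \eqref{discrete}. To make up for this we need a reference solution whose gradient does not degenerate, a property that is also central in \cite{LN07,LN10}.

\begin{lemma}\label{reference}
There is a positive solution $V$ in $Q_4$, vanishing on $\{d=0\}$, such that
\begin{equation}\label{nondeg}
C^{-1}\frac Vd\leq|\nabla V|\leq C\frac Vd\qquad\mbox{in }Q_2.
\end{equation}
\end{lemma}

\begin{proof}
We modify $\varphi$ outside $\{|x'|\leq4\}$ so that it becomes periodic, with a controlled Lipschitz constant $\kappa$. Let $V$ be the periodic solution in $\{0<d<4\}$, obtained by minimization, that equals $0$ on $\{d=0\}$ and $1$ on $\{d=4\}$. If $(1+\kappa)|e'|\leq e_N$, then $d(x+e)\geq d(x)$, and the comparison principle for periodic solutions gives $V(x+e)\geq V(x)$. Hence $\nabla V$ takes its values in a cone $\{|\xi|\leq C\xi_N\}$.

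This cone is invariant under $\A$, and on it $\xi_N^{p-1}$ is a Lipschitz function of $\A(\xi)$. By Proposition \ref{known}(c), $\psi:=(\partial_NV)^{p-1}\in W^{1,2}_{\rm loc}$. Where $\nabla V\neq0$ we have
$$\partial_N\big(\A(\nabla V)\big)=\widetilde M\nabla\psi,\qquad\widetilde M:=\frac{D\A(\nabla V)}{(p-1)(\partial_NV)^{p-2}},$$
and $\widetilde M$ is uniformly elliptic. On $\{\nabla V=0\}$ we take $\widetilde M$ equal to the identity, and both sides vanish a.e. Thus $\dv(\widetilde M\nabla\psi)=0$, and $\partial_NV$ satisfies the Harnack inequality in $\{0<d<4\}$.

By \eqref{power} there is $T>1$ such that $V(P_{Td(x)}(x'))\geq2V(x)$ whenever $d(x)\leq1/T$. Then $\partial_NV\geq V(x)/(Td(x))$ at some point of the vertical segment that joins these two points, and the Harnack inequality for $\partial_NV$ gives the lower bound at $x$. A Harnack chain extends it to $1/T\leq d<2$. The upper bound follows from Proposition \ref{known}(b).
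\end{proof}

The next result is the main tool of the section. Its second step follows the iteration of D. De Silva and O. Savin \cite{DS}.

\begin{lemma}\label{positive}
Let $V$ be a positive solution in $Q_4$ that vanishes on $\{d=0\}$ and satisfies \eqref{nondeg}, and let $U$ be a solution in $Q_2$ with $\Lambda^{-1}V\leq U\leq\Lambda V$. Let $z$ be either $V-U$ or $U-V$, and $\sigma:=(1-\Lambda^{-1})/2$. There is $h_0>0$ such that, if
$$z\geq\sigma V\quad\mbox{in }Q_1\cap\{d\geq h_0\},$$
then $z>0$ in $Q_{1/2}$.
\end{lemma}

\begin{proof}
In $Q_1$ we have $|\nabla U|\leq CV/d$, so $z$ solves \eqref{lin} with a matrix whose eigenvalues are comparable with $m:=(V/d)^{p-2}$. In particular, the De Giorgi--Moser estimates hold with uniform constants in the balls $B_{cd(x)}(x)$. All the inequalities below are homogeneous, so we may compute as if $V(P_1)=1$.
\medskip

\noindent{\it Step 1:} A weighted Hardy inequality.

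\noindent Let $\xi$ be Lipschitz with compact support in $Q_1$. Testing the equation of $V$ with $\xi^2/V$ we get
$$\int|\nabla V|^p\frac{\xi^2}{V^2}\,dx\leq C\int|\nabla V|^{p-1}\frac{|\xi|}{V}|\nabla\xi|\,dx.$$
By the Cauchy--Schwarz inequality and \eqref{nondeg},
\begin{equation}\label{hardy}
\int m\,\frac{\xi^2}{d^2}\,dx\leq C\int m|\nabla\xi|^2\,dx.
\end{equation}
\smallskip

\noindent{\it Step 2:} Iteration.

\noindent Let $h_j:=2^{-j}h_0$, $r_0:=1$ and $r_{j+1}:=r_j-2\sqrt{h_j}$. For small $h_0$ we have $r_j>1/2$ for every $j$. We prove by induction that, for a suitable $c_0\in(0,1)$,
\begin{equation}\label{induc}
z\geq\sigma c_0^{\,j}V\qquad\mbox{in }\{|x'|<r_j,\ h_j\leq d<1\},
\end{equation}
which implies the lemma. Assume \eqref{induc} for some $j$ and put
$$Y(r):=\int_{\{|x'|<r,\ 0<d<1\}}m\,\frac{z_-^2}{d^2}\,dx,\qquad z_-:=\max\{-z,0\}.$$
Since $|z|\leq CV$, Caccioppoli's inequality gives $Y(1)\leq C\int_{Q_1}|\nabla V|^p\leq C$.

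Let $\chi=\chi(x')$ be a cutoff function supported in $\{|x'|<r_j\}$. For $\eps>0$ the function $(z_--\eps)_+\chi$ has compact support in $Q_1\cap\{d\leq h_j\}$. We test \eqref{lin} with $(z_--\eps)_+\chi^2$, apply \eqref{hardy} and let $\eps\to0$, obtaining
$$\int_{Q_1}m\frac{z_-^2\chi^2}{d^2}\,dx\leq C\int_{Q_1}m\,z_-^2|\nabla\chi|^2\,dx\leq Ch_j^2\int_{Q_1}m\frac{z_-^2}{d^2}|\nabla\chi|^2\,dx.$$
Hence there is $T>1$ such that $Y(r-Th_j)\leq Y(r)/2$ for $Th_j<r\leq r_j$. Consequently
$$Y(r_j-\sqrt{h_j})\leq Ce^{-c/\sqrt{h_j}}.$$
By local boundedness of subsolutions and \eqref{power},
$$z_-\leq\eps_j:=Ch_j^{-C}e^{-c/\sqrt{h_j}}\qquad\mbox{in }\Big\{|x'|<r_j-\tfrac32\sqrt{h_j},\ \tfrac14h_j<d<2h_j\Big\}.$$
Let now $|x'|<r_{j+1}$ and $h_{j+1}\leq d(x)<h_j$. The Harnack inequality, applied to $z+\eps_j$ and to $V$, gives
$$z(x)+\eps_j\geq c\,z(P_{h_j}(x'))\geq2\sigma c_0^{\,j+1}V(x),$$
where $c_0$ is fixed at this point, independently of $h_0$ and $j$. Since $V(x)\geq ch_j^\gamma$, we can choose $h_0$ so small that $\eps_j\leq\sigma c_0^{\,j+1}V(x)$ for all $j$. This proves \eqref{induc} for $j+1$.
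\end{proof}

With this result we can give the

\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(i)} in Theorem \ref{main}]
By translation and scaling it is enough to consider positive solutions $u$ in $Q_4$ that vanish on $\{d=0\}$, and to prove that each of them is comparable in $Q_1$ with a multiple of the function $V$ of Lemma \ref{reference}. Multiplying $V$ by a power of $\Lambda$, we may suppose that $V(P_1)\leq u(P_1)\leq\Lambda V(P_1)$.

By \eqref{power}, in $Q_2$ we have $u/V+V/u\leq Cd^{-\gamma}$. Hence, for a suitable $C$,
\begin{equation}\label{thin}
\Lambda^{1-k}\leq\frac uV\leq\Lambda^{k-1}\qquad\mbox{in }Q_2\cap\{d\geq t_k\},\quad t_k:=C\Lambda^{-k/\gamma}.
\end{equation}
Let $\rho_k:=\sqrt{t_k}$. For a large $k_0$, define $R_{k_0}:=1$ and $R_{k+1}:=R_k+4\rho_k$, so that $R_k<2$ for all $k\geq k_0$. We fix $\delta>0$ and claim that, for every $k\geq k_0$,
\begin{equation}\label{descent}
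u-\delta\leq\Lambda^kV\qquad\mbox{in }\{|x'|<R_k,\ 0<d<2\}.
\end{equation}
This is true for large $k$, since $u<\delta$ near $\{d=0\}$. We assume it for $k+1$ and prove it for $k$ at a point $x$. By \eqref{thin} we may suppose $d(x)<t_k$, so that $x\in Q_{\rho_k/2}(x')$.

Let $W:=\Lambda^kV$, and let $U$ be the solution in $Q:=Q_{2\rho_k}(x')$ with boundary values $\max\{u-\delta,\Lambda^{-1}W\}$. These values are at most $\Lambda W$, and they equal $\Lambda^{-1}W$ where $d\geq t_k$. By \eqref{discrete} and comparison,
$$u-\delta\leq U,\qquad\Lambda^{-1}W\leq U\leq\Lambda W,\qquad U\leq\Lambda^{-1}W+\Lambda\sup_{Q\cap\{d<t_k\}}W.$$
By \eqref{power}, in $Q\cap\{d\geq h_0\rho_k\}$ the last term is at most $Ch_0^{-\gamma}(t_k/\rho_k)^\beta W$, which is smaller than $\sigma W$ if $k_0$ is large. Thus $W-U\geq\sigma W$ there. After scaling, Lemma \ref{positive} gives $U(x)<W(x)$, and \eqref{descent} follows. As $k_0$ does not depend on $\delta$, we conclude that $u\leq\Lambda^{k_0}V$ in $Q_1$.

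The inequality $u+\delta\geq\Lambda^{-k}V$ is proved on the same sets by the same descending induction. Now $W:=\Lambda^{-k}V$, and $U$ has boundary values $\min\{u+\delta,\Lambda W\}$. Comparison yields
$$u+\delta\geq U,\qquad\Lambda^{-1}W\leq U\leq\Lambda W,\qquad U\geq\Lambda W-\Lambda\sup_{Q\cap\{d<t_k\}}W,$$
and Lemma \ref{positive} applies to $U-W$. Therefore $u\geq\Lambda^{-k_0}V$ in $Q_1$, as desired.
\end{proof}

\section{Failure of the boundary Harnack principle}

In this section we only assume \eqref{lieb}. It suffices to take $N=2$, since the examples can be extended as constants in the remaining variables. We will insert in a straight boundary a sequence of small bumps, at well separated scales, and follow the slope of the solutions at the origin. To first order a bump translates $\theta$ by an amount that is the same for all solutions, so we need the second order term.

Let $\ell$ and $b$ be the functions of $\theta$ given by $\ell(\theta(t))=\log t$ and $b(\theta(t))=\frac12\log a(t)$. Then $b$ is smooth and bounded, and \eqref{defB} reads
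\begin{equation}\label{Bb}
\ell'=e^{-b},\qquad B=b'+2\cosh b.
\end{equation}
We fix $\varphi_0\in C_c^\infty(1,2)$ with $\varphi_0\geq0$, $\varphi_0\not\equiv0$.

\begin{lemma}\label{bump}
There are constants $I,J>0$, depending only on $\varphi_0$, with the following property. Let $s$ vary in a compact subset of $(0,\infty)$ and let $|\eps|$ be small. Then there is a unique solution $U$ in $\Omega_{\eps\varphi_0}$, with bounded gradient, that vanishes on the boundary and satisfies $U-sx_2=O(|x|^\alpha)$ at infinity for every $\alpha>0$. Moreover $|\nabla U-se_2|\leq C|\eps|$, and the map $S_\eps:\theta(s)\mapsto\theta(\partial_2U(0))$ is smooth and satisfies, uniformly,
\begin{equation}\label{expansion}
S_\eps(\theta)=\theta-\eps I-\eps^2\frac{J}{2\pi}B(\theta)+O(|\eps|^3).
\end{equation}
\end{lemma}

\begin{proof}
\noindent{\it Step 1:} Existence and uniqueness.

\noindent Let $\mathbb H:=\{x_2>0\}$, and let $X$ be the space of functions $W$ that vanish on $\partial\mathbb H$ and have $\nabla W\in H^5(\mathbb H)$. Put $\Xi_\eps(x):=x+\eps\varphi_0(x_1)\chi(x_2)e_2$, with $\chi\in C_c^\infty(\R)$ and $\chi(0)=1$. Writing $U\circ\Xi_\eps=sx_2+W$, the equation takes the form
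$$\dv\widetilde\A(x,\eps,se_2+\nabla W)=0\quad\mbox{in }\mathbb H,$$
where $\widetilde\A=\A$ if $\eps=0$ or if $x$ is outside a compact set.

Since $H^5$ is an algebra embedded in $L^\infty$, the field $\widetilde\A(\cdot,\eps,se_2+\nabla W)-\A(se_2)\in H^5$ depends smoothly on $(\eps,s,W)$ near $(0,s_0,0)$. We compose it with the bounded operator that sends a field $E\in H^5$ to the solution $Z\in X$ of $\dv(D\A(s_0e_2)\nabla Z)=\dv E$. The derivative of the composition with respect to $W$ at $(0,s_0,0)$ is the identity. The implicit function theorem gives a solution $W\in X$ that is smooth in $(\eps,s)$ and vanishes for $\eps=0$. As $\nabla W\in L^2\cap L^\infty$, Morrey's inequality gives the growth condition.

If $U'$ is another solution as in the statement, then $U-U'$ solves \eqref{lin} with a uniformly elliptic matrix and vanishes on the boundary. By the boundary H\"older estimate, for some $\alpha_0>0$,
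$$\sup_{B_r}|U-U'|\leq C(r/R)^{\alpha_0}\sup_{B_R}|U-U'|\longrightarrow0\qquad\mbox{as }R\to\infty.$$
\smallskip

\noindent{\it Step 2:} A first order system.

\noindent We use the classical hodograph variables of gas dynamics (see \cite{Bers}). Write $\nabla U=|\nabla U|\nu$, with $\nu=(-\sin\omega,\cos\omega)$ and $\tau=(\cos\omega,\sin\omega)$, and let $\Theta:=\theta(|\nabla U|)$. The identity $\operatorname{curl}\nabla U=0$ and the equation give
$$\partial_\tau\log|\nabla U|=-\partial_\nu\omega,\qquad a(|\nabla U|)\,\partial_\nu\log|\nabla U|=\partial_\tau\omega.$$
Thus, with $\theta_0:=\theta(s)$, the function $F:=\Theta-\theta_0-i\omega$ satisfies
\begin{equation}\label{beltrami}
\partial_\tau F+ie^{b(\Theta)}\partial_\nu F=0,\qquad\im F=-\arctan(\eps\varphi_0')\ \mbox{ on }\partial\Omega_{\eps\varphi_0},
\end{equation}
and $F(0)=S_\eps(\theta_0)-\theta_0$.

Let $\kappa:=e^{b(\theta_0)}$ and $\zeta=x+iy:=x_1+ix_2/\kappa$. Extending $F\circ\Xi_\eps$ to $H^5(\R^2)$, Step 1 gives $F=\eps f+\eps^2f_2+O(|\eps|^3)$ in $H^2$. Up to quadratic terms in $F$,
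$$\partial_\tau=\partial_x+\frac\omega\kappa\partial_y,\qquad e^{b(\Theta)}\partial_\nu=\partial_y+b'(\theta_0)(\Theta-\theta_0)\partial_y-\kappa\omega\,\partial_x.$$
At order $\eps$, \eqref{beltrami} says that $f$ is holomorphic in $\mathbb H$ with $\im f=-\varphi_0'$ on $\R$. Therefore
$$f=\Psi',\qquad\Psi(\zeta):=-\frac1\pi\int_\R\frac{\varphi_0(t)}{t-\zeta}\,dt,\qquad f(0)=-I,\quad I:=\frac1\pi\int_\R\frac{\varphi_0(t)}{t^2}\,dt>0.$$
At order $\eps^2$ we find
\begin{equation}\label{second}
\begin{aligned}
2\partial_{\bar\zeta}f_2&=\big[b'(\theta_0)\re f+i(\kappa^{-1}-\kappa)\im f\big]f'&&\mbox{in }\mathbb H,\\
\im f_2&=-\kappa^{-1}\varphi_0\re f'&&\mbox{on }\R.
\end{aligned}
\end{equation}
\smallskip

\noindent{\it Step 3:} Computation of $f_2(0)$.

\noindent The function $f_2$ tends to zero at infinity and is real on $\R\setminus(1,2)$. Applying Stokes' theorem to $f_2/\zeta$ and taking real parts,
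\begin{equation}\label{pompeiu}
\pi f_2(0)=\int_\R\frac{\im f_2}{x}\,dx-\re\int_{\mathbb H}\frac{2\partial_{\bar\zeta}f_2}{\zeta}\,dxdy.
\end{equation}
The right hand side of the first equation in \eqref{second} is a combination of $ff'$ and $\bar ff'$, the coefficient of the latter being $\frac12(b'(\theta_0)+\kappa-\kappa^{-1})$. In polar coordinates $\zeta=re^{i\vartheta}$,
$$\int_{\mathbb H}\frac{ff'}{\zeta}\,dxdy=-\frac{f(0)^2}{2}\int_0^\pi e^{-2i\vartheta}\,d\vartheta=0.$$
We define $J:=\re\int_{\mathbb H}\bar ff'\zeta^{-1}\,dxdy$. The integrand equals $\partial_{\bar\zeta}\big((\overline\Psi-\Psi)f'/\zeta\big)$, and $\overline\Psi-\Psi=2i\varphi_0$ on $\R$. Hence, by Stokes' theorem again,
$$J=\int_\R\frac{\varphi_0\re f'}{x}\,dx.$$
Substituting in \eqref{pompeiu} and recalling \eqref{Bb},
$$\pi f_2(0)=-\frac J\kappa-\frac J2\Big(b'(\theta_0)+\kappa-\frac1\kappa\Big)=-\frac J2B(\theta_0),$$
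which is \eqref{expansion}. Finally, since $\bar ff'=\partial_\zeta|f|^2$,
$$J=\frac12\int_0^\pi\!\!\int_0^\infty\Big(\cos2\vartheta\,\partial_r|f|^2-\frac{\sin2\vartheta}{r}\,\partial_\vartheta|f|^2\Big)\,drd\vartheta.$$
The first term integrates to zero, so
$$J=-\frac12\int_{\mathbb H}\nabla|f|^2\cdot\nabla\sin^2\vartheta\,dxdy=2\int_{\mathbb H}|f'|^2\sin^2\vartheta\,dxdy>0.\qedhere$$
\end{proof}

We show next that bumps at separated scales act by composition. We denote $D_\varphi:=\Omega_\varphi\cap B_1$.

\begin{lemma}\label{insert}
Let $\varphi\in C_c^\infty(0,1/2)$ with $|\varphi'|\leq1$. Let $u\in C(\overline{D_\varphi})$ be a positive solution that vanishes on the graph of $\varphi$, with $s:=\partial_2u(0)>0$. Let $\eps$ and $U$ be as in Lemma \ref{bump} for this $s$, and set
$$\varphi_\delta:=\varphi+\eps\delta\,\varphi_0(\cdot/\delta).$$
Let $u_\delta$ be the solution in $D_{\varphi_\delta}$ that vanishes on the graph of $\varphi_\delta$ and equals $u$ on $\partial B_1$. Then, as $\delta\to0$, we have $u_\delta-u=O(\delta)$ uniformly, $\theta(\partial_2u_\delta(0))\to S_\eps(\theta(s))$, and
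\begin{equation}\label{gradient}
\limsup_{\delta\to0}\ \sup_{D_{\varphi_\delta}\cap B_{1/2}}|\nabla u_\delta|\leq\max\Big\{\sup_{D_\varphi\cap B_{1/2}}|\nabla u|,\ \sup|\nabla U|\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Near the origin $u$ extends, by odd reflection, to a $C^1$ solution. On the modified part of the boundary $|u|\leq C\delta$, so $|u_\delta-u|\leq C\delta$ by comparison.

By Proposition \ref{known}(b), a subsequence of $u_\delta(\delta x)/\delta$ converges in $C^1_{\rm loc}(\overline{\Omega_{\eps\varphi_0}})$ to a solution $U'$ that vanishes on the boundary and satisfies $|U'-sx_2|\leq C$. The same estimates, in balls of unit size, show that $\nabla U'$ is bounded. Hence $U'=U$, which gives the convergence of the slopes.

To prove \eqref{gradient} we evaluate $\nabla u_\delta$ along a sequence of points $x_\delta$. Up to a subsequence there are three cases. If $|x_\delta|\leq C\delta$, we use the convergence just proved. If $|x_\delta|\geq c$, we use that $u_\delta\to u$ in $C^1$ there. If $\delta\ll|x_\delta|\ll1$, then $u_\delta(|x_\delta|x)/|x_\delta|\to sx_2$ in $C^1$ near the unit half circle.
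\end{proof}

\begin{definition}
A pair $(\theta_1',\theta_2')$ is \emph{attainable} from $(\theta_1,\theta_2)$ if for every $\eta>0$ there are $\eps_1,\dots,\eps_n\in(-\eta,\eta)$ such that
$$|S_{\eps_n}\circ\dots\circ S_{\eps_1}(\theta_i)-\theta_i'|<\eta,\qquad i=1,2.$$
We call $\theta_2-\theta_1$ the \emph{gap} of the pair.
\end{definition}

This relation is transitive, and the set of pairs attainable from a given one is closed.

\begin{lemma}\label{moves}
The following pairs are attainable from $(\theta_1,\theta_2)$.
\begin{enumerate}
\item[(a)] The translates $(\theta_1+T,\theta_2+T)$, $T\in\R$.
\item[(b)] The images of the pair by the flow of $\dot\theta=-B(\theta)$ at any positive time for which it is defined.
\item[(c)] Pairs with arbitrarily large gap, provided \eqref{expand} holds and $\theta_2-\theta_1\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we apply $n$ times $S_\eps$, with $\eps=-T/(nI)$. By \eqref{expansion} the total error is $O(1/n)$. For (b) we notice that
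$$S_{-\eps}\circ S_\eps(\theta)=\theta-\eps^2\frac J\pi B(\theta)+O(|\eps|^3),$$
so the iterates of this map form a convergent Euler scheme for the flow.

By (a), the set of attainable gaps is closed. If $L\geq1$ belongs to it, we translate the pair to a position where $B(\theta+L)<B(\theta)$, and the flow (b) increases the gap for a short time. So this set has no largest element, and it is unbounded.
\end{proof}

\begin{remark}\label{realize}
Let $\varphi$, $u$ be as in Lemma \ref{insert}, and let $v$ be a second solution of the same type. We call $(\theta(\partial_2v(0)),\theta(\partial_2u(0)))$ the \emph{state} of $(\varphi,u,v)$. If the state is $(\theta_1,\theta_2)$, then
\begin{equation}\label{ratio}
\lim_{t\to0^+}\log\frac{u(te_2)}{v(te_2)}=\ell(\theta_2)-\ell(\theta_1).
\end{equation}
Every state occurs with $\varphi=0$ and $u,v$ linear. Applying Lemma \ref{insert} finitely many times, we can bring the state as close as we wish to any attainable pair. The added bumps have disjoint supports, arbitrarily close to $0$, and arbitrarily small slope. The functions $u,v$, extended by zero, change arbitrarily little in the uniform norm.

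This operation can be repeated infinitely often. After the $j$-th stage we choose $t_j<1/j$ such that \eqref{ratio} holds at $t=t_j$ with an error smaller than $1/j$. We then take all the later changes so small that this remains true. We also take the slopes of the bumps tending to zero and the uniform changes summable. In the limit we get $\varphi\in C^1(\R)$, with $\varphi(0)=\varphi'(0)=0$, and two solutions of \eqref{prob} in $D_\varphi$. The value of $\log(u/v)$ at $t_je_2$ is, up to $1/j$, the one given by the $j$-th state.
\end{remark}

The last auxiliary result allows us to pass from $B$ to $b$.

\begin{lemma}\label{ode}
Suppose that $B(\cdot+L)\geq B$ for some $L>0$. Then $b(\cdot+kL)$ converges pointwise, as $k\to\pm\infty$, to $L$-periodic functions $b_\pm$. If in addition
\begin{equation}\label{means}
\int_0^Le^{-b_+}\,d\theta=\int_0^Le^{-b_-}\,d\theta,
\end{equation}
then $b$ is $L$-periodic.
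\end{lemma}

\begin{proof}
By \eqref{Bb}, $z:=b(\cdot+L)-b$ satisfies
\begin{equation}\label{zeq}
z'+\mu z=B(\cdot+L)-B\geq0,
\end{equation}
with $\mu$ bounded. Thus $z\exp(\int_0^\theta\mu)$ is nondecreasing, and $z$ changes sign at most once. For each $\theta$ the bounded sequence $b(\theta+kL)$ is then monotone for large $|k|$, and the limits $b_\pm$ exist.

The functions $B(\cdot+kL)$ increase with $k$ and, by \eqref{Bb}, their integrals over any fixed interval are bounded. Hence they converge in $L^1_{\rm loc}$ to periodic functions $B_-\leq B\leq B_+$. It follows that $b_\pm$ are absolutely continuous and $b_\pm'+2\cosh b_\pm=B_\pm$. So $y:=b_+-b_-$ satisfies $y'+\tilde\mu y=B_+-B_-\geq0$, with $\tilde\mu$ bounded.

By \eqref{means} the periodic function $y$ has a zero. Since $y\exp(\int_0^\theta\tilde\mu)$ is monotone, $y\equiv0$. Then $B_-=B=B_+$, so the right hand side of \eqref{zeq} vanishes, and $z$ is either identically zero or never zero. As $\sum_{k\in\Z}z(\theta+kL)=y(\theta)=0$, we conclude that $z\equiv0$.
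\end{proof}

We are ready to finish the proofs of the three theorems.

\begin{proof}[End of the proof of Theorem \ref{main}]
Clearly (i) implies (ii). We suppose that (iii) fails, and we claim that the quantity
\begin{equation}\label{defect}
\big|\ell(\theta_2')-\ell(\theta_1')-\ell(\theta_2)+\ell(\theta_1)\big|
\end{equation}
is unbounded when $(\theta_1,\theta_2)$ is arbitrary and $(\theta_1',\theta_2')$ is attainable from it.

Assume that it is bounded by $C$. Since $\ell'\geq c$, Lemma \ref{moves}(c) shows that \eqref{expand} fails, that is, $B(\cdot+L)\geq B$ for some $L\geq1$. We apply Lemma \ref{moves}(a) to the pairs $(\pm kL,\pm kL+jL)$ and let $k\to\infty$, obtaining
$$j\,\Big|\int_0^L\big(e^{-b_+}-e^{-b_-}\big)\,d\theta\Big|\leq C\qquad\mbox{for every integer }j\geq1.$$
By Lemma \ref{ode}, $b$ is $L$-periodic. Then (iii) holds with $\log\Lambda=\int_0^Le^{-b}$, a contradiction that proves the claim.

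For each $j\geq2$ we choose pairs for which \eqref{defect} is larger than $j+1$, and we start from linear functions. By Remark \ref{realize} there are $\varphi_j\in C_c^\infty(0,1/2)$, with $|\varphi_j'|\leq1/j$, and solutions $u_j,v_j$ in $D_{\varphi_j}$ such that the values of $\log(u_j/v_j)$ at $e_2/j$ and at some point $t_je_2$, $0<t_j<1/j$, differ by more than $j$.

Let $\varphi:=\sum_jr_j\varphi_j(\cdot/r_j)$, where $r_j\leq1$ decreases so fast that the terms preceding the $j$-th one vanish on $(-r_j,r_j)$. Then $\varphi\in C^1(\R)$. The domain $r_j^{-1}(\Omega_\varphi\cap B_{r_j})$ differs from $D_{\varphi_j}$ only inside $B_{r_{j+1}/r_j}$. By comparison, as in Lemma \ref{insert}, the solutions in it with the same values on $\partial B_1$ differ from $u_j,v_j$ by at most $C_jr_{j+1}/r_j$. If $r_{j+1}$ is small enough, we obtain two solutions of \eqref{prob} in $\Omega_\varphi\cap B_{r_j}$ with
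$$\osc_{\Omega_\varphi\cap B_{2r_j/j}}\log\frac uv\geq j-1.$$
Hence \eqref{BHP} fails in $\Omega_\varphi$ for every $C$ and $K$, and (ii) is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Since $b$ is not constant, there are $L>0$ and $\theta,\theta'$ such that
$$\ell(\theta+L)-\ell(\theta)\neq\ell(\theta'+L)-\ell(\theta').$$
By Lemma \ref{moves}(a) we can move back and forth between the states $(\theta,\theta+L)$ and $(\theta',\theta'+L)$, with errors whose sum is as small as we wish. Remark \ref{realize} gives two solutions whose quotient has no limit at the origin.

If \eqref{expand} holds, we start with gap $2$ and use Lemma \ref{moves}(c) to increase the gap by at least $1$ at each stage. Then $u(t_je_2)/v(t_je_2)\to\infty$.

It remains to check \eqref{expand} in the two examples. Suppose that $B(\cdot+L)\geq B$ for some $L$. If $a$ has the same limit at $0$ and at $\infty$, then \eqref{means} holds. So $b$ is periodic, hence constant, which is excluded. If $g(t)=t^{p-1}+t^{q-1}$, the nondecreasing function $L^{-1}\int_\theta^{\theta+L}B$ has limit $p/\sqrt{p-1}$ at $-\infty$ and $q/\sqrt{q-1}$ at $+\infty$. This is impossible, since the first number is the larger one when $p<q$ and $(p-1)(q-1)<1$.
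\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We may suppose $\eta<1$. Take $g$ satisfying \eqref{lieb} with $g(t)=t/\sqrt{1+t^2}$ for $t\leq1$. In this range $a(t)=1/(1+t^2)$, and \eqref{defB} gives
$$B(\theta(t))=\frac{2}{\sqrt{1+t^2}},$$
which is strictly decreasing and takes values in $(0,2)$.

Let $\theta_*:=\theta(\eta/4)-1$, and start from the state $(\theta_*-2,\theta_*)$. At each stage we follow the flow of Lemma \ref{moves}(b) for a unit of time, and then we translate the pair so that its second component returns to $\theta_*$. This component stays in $[\theta_*-3,\theta_*+1]$. Hence, as long as the gap is at least $1$, each stage increases it by at least
$$\min_{\theta_*-3\leq\theta\leq\theta_*+1}\big(B(\theta-1)-B(\theta)\big)>0,$$
up to an arbitrarily small error. By Remark \ref{realize} we obtain solutions $u,v$ with $u(t_je_2)/v(t_je_2)\to\infty$.

Along the construction the slopes at the origin stay below $\eta/4$, so the functions $U$ of Lemma \ref{bump} satisfy $|\nabla U|\leq\eta/2$. Taking the errors in \eqref{gradient} with sum smaller than $\eta/2$, we get $|\nabla u|,|\nabla v|\leq\eta$ in $\Omega_\varphi\cap B_{1/2}$. There both functions solve the minimal surface equation, and a dilation concludes the proof.
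\end{proof}

\end{document}
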